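\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\la{\langle}
\def\ra{\rangle}
\def\FF{\mathbb{F}}
\def\OG{\mathcal{OG}}
\def\cC{\mathcal{C}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}

\title[Counting oriented graphs of valency four]
{Counting edge-transitive oriented graphs of valency four and $2$-power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
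We show that there are $2^{n^2/4+o(n^2)}$ connected four-valent vertex- and edge-transitive graphs of order $2^n$, and that almost all of them are $\frac12$-arc-transitive. The constant $1/4$ does not depend on the vertex stabiliser: it is attained by the $\frac12$-arc-transitive graphs with stabiliser $Z_2^m$ for each $m\geq1$, and no other stabilisers occur at these orders. The reason lies in cyclic normal quotients. For each $m\geq 2$, almost all of these graphs have a long oriented cycle as a normal quotient.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Tutte~\cite{Tutte} asked in 1966 whether a finite graph can be vertex-transitive and edge-transitive without being arc-transitive. Such graphs are called \emph{$\frac12$-arc-transitive}. Bouwer~\cite{Bouwer} found the first examples, and most later work concerns valency four, the least possible. Among small graphs they are in the minority. According to the census~\cite{census}, $11941$ connected four-valent graphs on at most $1000$ vertices admit a group which is transitive on vertices and edges but not on arcs. Only $3246$ of them are $\frac12$-arc-transitive, and only $20$ of these have vertex stabilisers of order greater than $2$.

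In this paper we use normal quotients to count the graphs of order $2^n$, and find that the picture is reversed for large $n$. Arc-transitivity is then the exception, and even the $\frac12$-arc-transitive graphs with one prescribed large stabiliser outnumber all the arc-transitive graphs. Earlier work is discussed in Subsection~\ref{sub:compare}.

\medskip\noindent
{\bf Normal covers and cyclic quotients:}\quad
All graphs are simple and connected, and are counted up to isomorphism. A group of automorphisms is \emph{$\frac12$-transitive} if it is transitive on vertices and on edges, but not on arcs. It then preserves an orientation of the edges. As in \cite{global,cyclic}, we write $\OG(4)$ for the family of pairs $(\Ga,G)$ with $\Ga$ finite of valency $4$ and $G\leq\Aut(\Ga)$ a $\frac12$-transitive group.

Suppose that $G$ is vertex- and edge-transitive on a four-valent graph $\Ga$, and let $N\unlhd G$. The \emph{normal quotient} $\Ga_N$ is the graph on the set of $N$-orbits in which two orbits are adjacent when an edge of $\Ga$ joins them. If $\Ga_N$ is again four-valent, then $N$ is semiregular, $G/N$ acts faithfully on $\Ga_N$, and $(\Ga,G)$ is a \emph{normal cover} of $(\Ga_N,G/N)$. If instead $\Ga_N$ is a cycle $C_r$ and $(\Ga,G)\in\OG(4)$, then $\Ga_N$ is called \emph{$G$-oriented} when the orientation of $\Ga$ induces one on the cycle. Cyclic normal quotients were singled out by Al-bar, Al-kenani, Muthana and Praeger~\cite{cyclic}, and were analysed further by Poznanovi\'c and Praeger~\cite{PP1,PP2}.

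\medskip\noindent
{\bf Questions and results:}\quad
How many graphs occur in $\OG(4)$? How often is the orientation preserved by the full automorphism group? Are long cyclic normal quotients exceptional or typical? We address these questions for graphs of order $2^n$, as $n\to\infty$. At these orders the vertex stabiliser in a $\frac12$-transitive group is always $Z_2^m$ for some $m\geq1$ (Lemma~\ref{lem:base}).

\begin{theorem}\label{thm1}
Fix $m\geq1$. Each of the following families has $2^{n^2/4+o(n^2)}$ members:
\begin{enumerate}
\item[(a)] the four-valent vertex- and edge-transitive graphs of order $2^n$;
\item[(b)] the four-valent $\frac12$-arc-transitive graphs $\Ga$ of order $2^n$ for which a vertex stabiliser in $\Aut(\Ga)$ is isomorphic to $Z_2^m$.
\end{enumerate}
\end{theorem}

Our main result is that the arc-transitive graphs grow at a strictly smaller rate.

\begin{theorem}\label{thm2}
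There is a constant $\varepsilon>0$ such that, for all large $n$, there are at most $2^{(1/4-\varepsilon)n^2}$ four-valent arc-transitive graphs of order $2^n$. Consequently, among the four-valent vertex- and edge-transitive graphs of order $2^n$, the proportion which are $\frac12$-arc-transitive tends to $1$.
\end{theorem}

It may be surprising that $m$ does not affect the constant in Theorem~\ref{thm1}(b), since the groups involved are quotients of a virtually free group whose Euler characteristic $-2^{-m}$ tends to zero. For $m\geq2$ the full growth rate depends on long oriented cycles.

\begin{theorem}\label{thm3}
Fix $\ell\geq2$. Consider the graphs $\Ga$ of order $2^n$ which occur in a pair $(\Ga,G)\in\OG(4)$ having vertex stabilisers of order at least $4$ and no $G$-oriented cyclic normal quotient of length greater than $\ell$. Their number is at most
\[
2^{(1/4-(34\ell)^{-2})n^2+o(n^2)}.
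\]
Consequently, for each $m\geq2$ and almost all graphs $\Ga$ in Theorem~$\ref{thm1}$(b), the pair $(\Ga,\Aut(\Ga))$ has an oriented cyclic normal quotient of length greater than $\ell$.
\end{theorem}

The graphs giving the lower bound in Theorem~\ref{thm1} are constructed in Section~\ref{sec:con}. The upper bound is proved in Section~\ref{sec:upper}, and Theorems~\ref{thm2} and~\ref{thm3} in Section~\ref{sec:gap}.

\medskip\noindent
{\bf Remark}\quad
By Theorem~\ref{thm1}, for each $m$ there are at least $v^{(1/4-o(1))\log_2v}$ four-valent $\frac12$-arc-transitive graphs with stabiliser $Z_2^m$ on at most $v$ vertices. Our upper bounds, however, are proved only for $2$-power orders. The value of $\varepsilon$ given by our proof is very small.

\begin{problem}
Decide whether the analogues of Theorems~\ref{thm1}--\ref{thm3} hold for graphs of order at most $2^n$, and find the best constant in Theorem~\ref{thm2}.
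\end{problem}

\begin{problem}
Find the limiting distribution, if there is one, of the vertex stabiliser of a random four-valent $\frac12$-arc-transitive graph of order $2^n$.
\end{problem}

\subsection{Comparison with earlier work}\label{sub:compare}

Maru\v si\v c~\cite{Mar} showed that every $Z_2^m$ is the vertex stabiliser of a four-valent $\frac12$-arc-transitive graph. Zhou~\cite{Zhou} determined all such stabilisers, and Xie and Zhang~\cite{XZ} treated every even valency, using a covering theorem of Spiga~\cite{Spiga}. These results concern existence, and do not compare the sizes of the families.

The closest enumeration results are those of Poto\v cnik, Spiga and Verret~\cite{PSV}. Using a theorem of Lubotzky~\cite{Lub}, they showed that there are $v^{\Theta(\log v)}$ cubic vertex-transitive graphs of order at most $v$, and likewise for Cayley graphs of any fixed valency at least $3$. They conjectured that almost all vertex-transitive graphs of such a valency have a regular automorphism group. Theorem~\ref{thm2} is a statement of the same kind for edge-transitive graphs. For the underlying problems about groups of order $2^n$, the coefficient of $n^2$ in the exponent was placed between $1/4$ and $1/2$ for two-generator groups by Jaikin-Zapirain~\cite{JZ}, and between $1/24$ and $1/2$ for groups generated by three involutions in \cite{PSV}. Such bounds are too far apart to separate the two kinds of graphs in Theorem~\ref{thm2}.

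We borrow two strategies from \cite{Mann,JZ,PSV}. Upper bounds come from choosing a normal series one term at a time, and lower bounds from finding a normal subgroup with many abelian quotients. The use of normalisers in $2$-groups to exclude extra automorphisms appears in \cite{PSV}, and the use of free modules in sections of free groups goes back to Bryant and Kov\'acs~\cite{BK}.

Two further ingredients give the exact constant. The first is a normal series whose factors are large cyclic modules (Lemma~\ref{lem:series}). The second is a record of the centraliser of an involution along the whole series (Lemma~\ref{lem:inv}). It is a non-abelian counterpart of the count of triangular matrices of square zero~\cite{KM}. The proofs use only standard facts about covering spaces, group cohomology and modules for $2$-groups.

\section{Constructions and the lower bound in Theorem~\ref{thm1}}\label{sec:con}

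\subsection{Notation}\label{sub:notation}

Logarithms are to base $2$. Groups and maps act on the right, and $[u,t]=u^{-1}u^t$. If $h$ acts on a module $U$, then $U^h$ is its fixed subspace and $U(h-1)$ is the image of $h-1$. It acts on $\Hom(U,U')$ by $f^h=h^{-1}fh$. A \emph{cocycle} is a map $\delta$ from a group to a module such that $\delta(hh')=\delta(h)^{h'}+\delta(h')$.

The \emph{norm} of a finite $2$-group $Q$ is $\sum_{h\in Q}h\in\FF_2Q$. Recall that free $\FF_2Q$-modules are injective. Recall also that elements of an $\FF_2Q$-module freely generate a free submodule if their images under the norm are linearly independent.

Let $T$ be the four-valent tree, which is the universal cover of every four-valent graph $\Ga$. For $G\leq\Aut(\Ga)$, the lifts of the elements of $G$ form a group $\De\leq\Aut(T)$, the \emph{lift} of $G$. The covering transformations form a free normal subgroup $\Pi\cong\pi_1(\Ga)$ of $\De$, with $T_\Pi=\Ga$ and $\De/\Pi=G$. The groups $\De$ and $G$ have isomorphic vertex stabilisers and the same transitivity on vertices, edges and arcs. The finite normal covers of $(\Ga,G)$ are the pairs $(T_N,\De/N)$, where $N\unlhd\De$ is a subgroup of finite index in $\Pi$.

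\subsection{Preliminaries on groups acting on the tree}

Part (a) of the next lemma is well known; see \cite{MN}. Since stabilisers are finite, each vertex has two out-neighbours and two in-neighbours.

\begin{lemma}\label{lem:tree}
Let $\De\leq\Aut(T)$ be $\frac12$-transitive with finite vertex stabilisers. Let $g\in\De$ map a vertex $v_0$ to an out-neighbour, and put $v_i=v_0^{g^i}$.
\begin{enumerate}
\item[(a)] For some $m\geq1$ the group $\De$ is regular on directed paths of length $m$, and $|\De_{v_0}|=2^m$. If $a$ is the involution fixing $(v_{1-m},\dots,v_0)$, then $\De=\la a,g\ra$ and $\De_{v_0}=\la a^{g^i}\mid 0\leq i<m\ra$. If $m\geq2$ then $\la a,a^g\ra\cong Z_2^2$.
\item[(b)] Suppose that $\De$ has index $2$ in $\De'\leq\Aut(T)$. If $\De'$ preserves the orientation, then some $x\in\De'$ centralises $a$ and satisfies $g^x=ga$. Otherwise some $x\in\De'\setminus\De$ centralises $a$ and satisfies $x^2\in\la a\ra$ and $(xg)^2=1$, and then $g^x$ is $g^{-1}$ or $(ga)^{-1}$.
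\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m$ be maximal such that $\De$ is transitive on directed paths of length $m$. Such a path $(u_0,\dots,u_m)$ has two \emph{successors} $(u_1,\dots,u_m,u)$. By maximality its stabiliser fixes both, and so is equal to the stabiliser of each. Any two of these paths are linked by a chain of successors and predecessors, because the line digraph of a connected digraph without sources or sinks is connected. Hence the stabiliser is trivial.

The successors of $(v_{-m},\dots,v_0)$ are its images under $g$ and $ga$, so the same linking gives $\De=\la g,ga\ra$. For $0\leq i<m$ the element $a^{g^i}$ fixes $v_0,\dots,v_i$ and moves $v_{i+1}$, so these elements generate $\De_{v_0}$. If $m\geq 2$, then $a$ and $a^g$ are distinct involutions in the stabiliser of $(v_{2-m},\dots,v_0)$, which has order $4$.

(b) In the first case apply (a) to $\De'$, and let $x\in\De'\setminus\De$ be the involution fixing $(v_{-m},\dots,v_0)$. The stabiliser in $\De'$ of $(v_{1-m},\dots,v_0)$ has order $4$, and its nontrivial elements are $x$, $x^g$ and $a$. So $x$ centralises $a$, and $g^x=gx^gx=ga$.

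In the second case the elements of $\De'\setminus\De$ reverse the orientation. One of them, $x$, therefore maps $v_i$ to $v_{1-m-i}$ for $1-m\leq i\leq1$. Then $x$ reverses the path $(v_{1-m},\dots,v_0)$, so $a^x=a$ and $x^2\in\la a\ra$. Also $xg$ reverses $(v_{1-m},\dots,v_1)$, so $(xg)^2=1$. Hence $g^x=x^{-2}g^{-1}$.
\end{proof}

\begin{lemma}\label{lem:index2}
An arc-transitive subgroup of $\Aut(T)$ whose vertex stabilisers are finite $2$-groups has a $\frac12$-transitive subgroup of index $2$.
\end{lemma}

\begin{proof}
A transitive $2$-group of degree $4$ preserves a partition into two pairs. So the edges at each vertex can be split into two pairs in a way that is invariant under the group. As $T$ is a tree, it has exactly two orientations in which one pair enters and the other leaves each vertex. A vertex stabiliser interchanges these orientations, and its subgroup preserving them is transitive on each pair. The stabiliser of an orientation is therefore the required subgroup.
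\end{proof}

\subsection{Normal covers with a prescribed module}

We begin with graphs of Praeger and Xu~\cite{PX} which have a long oriented cyclic normal quotient.

\begin{construction}\label{con1}
Let $m\geq1$, and let $q,r$ be powers of $2$ with $q\geq\max\{4m,16\}$ and $r\geq4q$. Put
\[
\De=\la a,g\mid a^2=1,\ [a,a^{g^i}]=1\ \text{for}\ 0<i<m\ra .
\]
This is an HNN extension of $\la a^{g^i}\mid0\leq i<m\ra\cong Z_2^m$. It acts $\frac12$-transitively on its Bass--Serre tree $T$, with $a,g,m$ as in Lemma~\ref{lem:tree}.

Let $B=\FF_2^q$ have basis $e_i$, for $i$ modulo $q$. Let $Q=B\rtimes\la g\ra$, where $g$ now has order $r$ and $e_i^g=e_{i+1}$. Let $F$ be the kernel of the epimorphism $\De\to Q$ with $a\mapsto e_0$ and $g\mapsto g$. Put $\Sigma=T_F$, and let $\Phi=F^2$ be the subgroup generated by the squares in $F$.
\end{construction}

The graph $\Sigma$ is four-valent and $F\cong\pi_1(\Sigma)$. Its vertices lie in \emph{levels} indexed by the integers modulo $r$. The group $B$ is transitive on level $i$, with stabiliser $H_i=\la e_i,\dots,e_{i+m-1}\ra$, and each vertex of level $i$ has its two out-neighbours in level $i+1$. Any $q$ consecutive subgroups $H_i$ generate $B$, so any $q$ consecutive levels induce a connected subgraph.

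\begin{lemma}\label{lem:free}
In Construction~$\ref{con1}$ we have $r2^{q-m}\leq\log|\De:\Phi|\leq r2^{q-m+1}$. Every $\FF_2Q$-module with at most $r2^{q-2m-3}$ generators is isomorphic, as a $\De$-module, to $\Phi/N$ for some $N\unlhd\De$.
\end{lemma}

\begin{proof}
The module $L=F/\Phi$ is the cycle space of $\Sigma$ over $\FF_2$, of dimension $r2^{q-m}+1$. This gives the first assertion. Since $F$ is free, commutation embeds $\Lambda^2L$ in the $\FF_2Q$-module $\Phi/[\Phi,F]\Phi^2$. Free submodules are direct summands, so it suffices to find a free submodule of $\Lambda^2L$ of rank at least $r2^{q-2m-3}$.

Consider the integers $d$ with $q<d<r/2$ whose residue modulo $q$ lies between $m$ and $q-m$ inclusive. There are at least $r/8$ of them. For such $d$ we have $H_0\cap H_d=1$. So the pairs of vertices $(v,v')$ with $v'$ lying $d$ levels after $v$ fall into $2^{q-2m}$ regular $Q$-orbits. From each orbit choose a pair with $v$ in level $0$.

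Let $\alpha(v)$ be the sum of the two edges leaving $v$, and let $\beta(v')$ be the sum of the two edges entering $v'$. Complete $\alpha(v)$ to a cycle $z$ by a path in levels $1,\dots,q$. Complete $\beta(v')$ to a cycle $z'$ by a path in levels $d-q,\dots,d-1$.

We compute in the exterior square of the edge space. For edges $e,e'$, call the cyclic distance between the levels of their initial vertices the \emph{gap} of $e\wedge e'$. The group $Q$ preserves gaps. All terms of $z\wedge z'$ have gap at most $d-1$, and those of gap $d-1$ add up to $\alpha(v)\wedge\beta(v')$. Hence the part of largest gap in the image of $z\wedge z'$ under the norm is
\[
\sum_{h\in Q}\alpha(v^h)\wedge\beta(v'^{\,h}).
\]
Distinct pairs of vertices contribute disjoint sets of terms. So these sums are nonzero, and have disjoint supports for distinct orbits. Looking at the largest $d$ in a linear relation, we see that the images under the norm of the chosen elements $z\wedge z'$ are linearly independent. There are at least $r2^{q-2m-3}$ of them.
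\end{proof}

\subsection{Graphs with no extra automorphisms}

\begin{construction}\label{con2}
With the notation of Construction~\ref{con1}, let $t\geq1$ and $s\geq0$ satisfy $2t+s\leq r2^{q-2m-3}$. Let $Y$ be a free $\FF_2[\la g\ra/\la g^q\ra]$-module of rank $t$. For an arbitrary linear map $f\in\End(Y)$, let $E_f=Y\oplus Y$ with
\[
(y,y')^g=(y^g,y'^{\,g}),\qquad (y,y')^a=(y,y'+yf).
\]
The element $a^{g^i}$ acts in the same way as $a$, with $f^{g^i}$ in place of $f$. These maps commute, square to the identity, and depend only on $i$ modulo $q$. So $E_f$ is a $Q$-module with at most $2t$ generators.

By Lemma~\ref{lem:free}, choose $N_f\unlhd\De$ with $\Phi/N_f\cong E_f\oplus\FF_2^s$, the second summand being trivial. Put $\Ga_f=T_{N_f}$ and $G_f=\De/N_f$. Then $(\Ga_f,G_f)\in\OG(4)$ is a normal cover of $(\Sigma,Q)$, and $G_f$ is a $2$-group with vertex stabiliser $Z_2^m$. Call $f$ \emph{good} if
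\begin{enumerate}
\item[(i)] $\sum_{i=0}^{q-1}f^{g^i}\neq0$, and
\item[(ii)] no invertible linear map of $E_f$ commutes with $a$ and conjugates $g$ to $g^{-1}$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:good}
If $f$ is good then $\Aut(\Ga_f)=G_f$. Moreover, the good maps $f$ give at least $2^{(q^2-4q)t^2-1}$ distinct subgroups $N_f$.
\end{lemma}

\begin{proof}
Suppose that $\Aut(\Ga_f)\neq G_f$. If $\Aut(\Ga_f)$ is $\frac12$-transitive, then it is a $2$-group by Lemma~\ref{lem:tree}(a). If it is arc-transitive, then so are its Sylow $2$-subgroups, since the number of arcs is a power of $2$. In both cases $G_f$ is a proper subgroup of a $2$-group of automorphisms, and so has index $2$ in some subgroup of $\Aut(\Ga_f)$. By Lemma~\ref{lem:tree}(b), there is an automorphism $\psi$ of $G_f$ which fixes $a$ and maps $g$ to $ga$, $g^{-1}$ or $(ga)^{-1}$.

Since $r/q$ is even, each of these substitutions also defines an automorphism of $Q$. Thus $\psi$ preserves $F/N_f$, and hence its Frattini subgroup $\Phi/N_f$. Now $g^q$ centralises $\Phi/N_f$, whereas $(ga)^q$ does not, by (i). So $g^\psi=g^{-1}$. Then $E_f\oplus\FF_2^s$ is isomorphic to its twist by $\psi$. By the Krull--Schmidt theorem so is $E_f$, contradicting (ii).

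The space $\End(Y)$ has dimension $q^2t^2$, and is free of rank $qt^2$ as a module for $\la g\ra/\la g^q\ra$. So (i) fails for a proportion $2^{-qt^2}$ of all $f$.

A linear map $\theta$ of $Y\oplus Y$ which conjugates $g$ to $g^{-1}$ is determined by the images of $2t$ vectors, so there are at most $2^{4qt^2}$ such maps. For a given $\theta$, the $f$ for which $\theta$ commutes with $a$ form a subspace $V$. If $f$ and $f^g$ both lie in $V$, then conjugating by $\theta$ gives $f^g=f^{g^{-1}}$. The fixed space of $g^2$ has dimension $2qt^2$, so $2\dim V-q^2t^2\leq2qt^2$. Therefore (ii) fails for a proportion at most $2^{(5q-q^2/2)t^2}$. As $q\geq16$, at least half of all $f$ are good.

Finally, an isomorphism $E_f\to E_{f'}$ is an automorphism of the $\la g\ra$-module $Y\oplus Y$. So each isomorphism class arises from at most $2^{4qt^2}$ maps $f$. Non-isomorphic modules give distinct subgroups $N_f$, again by Krull--Schmidt.
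\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm1}}\label{sub:lower}

Fix a power of two $q>2^{m+5}$, and let $n$ be large. Let $r$ be the least power of $2$ with $r2^{q-2m-3}\geq n/q$. By Lemma~\ref{lem:free}, the integer $\lambda=\log|\De:\Phi|$ satisfies $8n/q\leq\lambda\leq2^{m+5}n/q$. Write
\[
n+m-\lambda=2qt+s,\qquad 0\leq s<2q.
\]
For large $n$ we have $r\geq4q$, $t\geq1$ and $2t+s\leq n/q$. So Construction~\ref{con2} applies, and each $\Ga_f$ has order $2^n$.

For good $f$ the graph $\Ga_f$ belongs to the family in Theorem~\ref{thm1}(b), and $N_f$ is the kernel of an epimorphism $\De\to\Aut(\Ga_f)$. Thus each graph arises from at most $2^{2(n+m)}$ of these subgroups. By Lemma~\ref{lem:good}, the logarithm of the number of graphs is at least
\[
\Bigl(1-\frac4q\Bigr)\Bigl(1-\frac{2^{m+5}}q\Bigr)^2\frac{n^2}4-O_q(n).
\]
Since $q$ may be taken arbitrarily large, the lower bound follows. \qed

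\section{Counting normal covers, and proof of Theorem~\ref{thm1}}\label{sec:upper}

We first reduce to normal covers of the graphs $C_r[2.K_1]$ of \cite[Section~2]{cyclic}, in which each vertex of $C_r$ is replaced by two vertices and each edge by a copy of $K_{2,2}$.

\begin{lemma}\label{lem:base}
Let $G$ be a vertex- and edge-transitive $2$-group of automorphisms of a finite four-valent graph $\Ga$.
\begin{enumerate}
\item[(a)] $(\Ga,G)$ is a normal cover of a pair $(\Ga_0,G_0)$, where $\Ga_0=C_r[2.K_1]$, $r\geq4$ is a power of $2$, and $G_0\leq Z_2\wr D_{2r}$.
\item[(b)] For each $r$ there are at most $8(r+1)$ possibilities for $G_0$ up to conjugacy. If $G$ is $\frac12$-transitive, then its vertex stabilisers are elementary abelian.
\item[(c)] In the lift of $G_0$, the subgroup $\pi_1(\Ga_0)$ is the normal closure of at most $19$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a four-valent normal quotient $(\Ga_0,G_0)$ of least order, and a central subgroup of $G_0$ of order $2$. Its orbits have size $2$ and contain no edges. By edge-transitivity, adjacent orbits are always joined by a perfect matching or always by a $K_{2,2}$. The former contradicts minimality, and the latter gives (a).

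(b) Let $B=\FF_2^r$ be the base group, let $U=G_0\cap B$, and let $D$ be the image of $G_0$ in $D_{2r}$. As $D$ is vertex- and edge-transitive on $C_r$, it is either $D_{2r}$ or the rotation group $\la\rho\ra$. Now $B\cong\FF_2[\rho]/(\rho-1)^r$ is uniserial, so there are at most $r+1$ choices for $U$. Also $H^0(\la\rho\ra,B/U)$ and $H^1(\la\rho\ra,B/U)$ have dimension at most $1$, so $|H^1(D,B/U)|\leq4$ by inflation and restriction. Since $G_0/U$ is a complement to $B/U$ in $(B/U)\rtimes D$, the bound follows.

If $D=\la\rho\ra$ then the vertex stabilisers in $G_0$ lie in $B$. If $D=D_{2r}$ and $G_0$ is $\frac12$-transitive, then the cyclic quotient is unoriented. In that case $U$ is semiregular by \cite[Lemma~2.1(a)]{cyclic}, and the stabilisers have order $2$.

(c) Attach discs to all $4$-cycles of $\Ga_0$, and to one $r$-cycle which meets every orbit in (a). The $4$-cycles allow any closed walk to be pushed into this $r$-cycle, so the resulting complex is simply connected. At most $18$ four-cycles pass through a vertex, so the $4$-cycles form at most $18$ orbits under $G_0$.
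\end{proof}

\begin{notation}\label{not1}
Fix $(\Ga_0,G_0)$ as in Lemma~\ref{lem:base}. Let $\De$ be the lift of $G_0$, and let $\Pi=\pi_1(\Ga_0)$. By Lemmas~\ref{lem:tree} and~\ref{lem:index2} there are two cases, and in each we specify a set $\cT$ of involutions.
\begin{enumerate}
\item[(H)] $\De=\la a,g\ra$ is $\frac12$-transitive. Put $\cT=\{a\}$.
\item[(A)] $\De=\la a,g,x\ra$ is arc-transitive, $\la a,g\ra$ has index $2$, $A=\la a,x\ra$ has order $4$, and $y=xg$ is an involution. Let $\cT$ consist of $y$ and the involutions of $A$.
\end{enumerate}
Let $\cN$ be the set of $N\unlhd\De$ such that $N\leq\Pi$ and $|\Pi:N|$ divides $2^n$. Fix an integer $k\geq2$ and put $c=2^{4k^2}$. We write $X\lesssim X'$ to mean
\[
X\leq X'+O(n^2/k)+O_k(n\log n).
\]
Constants implied by $O$ are absolute, and those implied by $O_k$ depend only on $k$. In particular, none depends on $(\Ga_0,G_0)$.
\end{notation}

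\subsection{A normal series with cyclic factors}

\begin{lemma}\label{lem:series}
For each $N\in\cN$ there is a series $\Pi\geq N_1>\dots>N_{l+1}=N$ of normal subgroups of $\De$, with factors $U_j=N_j/N_{j+1}$, such that the following hold.
\begin{enumerate}
\item[(a)] There are $O_k(1)$ possibilities for $N_1$, and each is the normal closure of $O_k(1)$ elements.
\item[(b)] If $\De$ acts on a set of size at most $c^2$ and $N$ acts trivially, then so does $N_1$.
\item[(c)] Each $U_j$ is abelian of order at most $c$, and is labelled \emph{wide} or \emph{narrow}. A wide factor is elementary abelian of dimension at least $k$, and is cyclic as a $\De$-module. The ranks of the narrow factors, as abelian groups, add up to at most $n/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_1,h_2,h_3$ generate $\De$. Suppose that $L\unlhd\De$ is the normal closure of $w_1,\dots,w_e$. Then at most $2^e$ subgroups $L_0\unlhd\De$ have index $2$ in $L$. Each is the normal closure of $e+3$ elements: we may assume that $w_2,\dots,w_e\in L_0$, and add $w_1^2$ and the $[w_1,h_i]$. Since $\De/N$ is a $2$-group, Lemma~\ref{lem:base}(c) now shows that (a) holds as soon as $|\Pi:N_1|=O_k(1)$.

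Let $D$ consist of the elements of $\Pi$ killed by every homomorphism $\De/N\to\Sym(c^2)$. Then $|\Pi:D|=O_k(1)$, so $D$ is the normal closure of $O_k(1)$ elements. We build the series upwards inside $D$, which ensures (b).

Start with $L=N$. If some $u\in D/L$ has normal closure $V$ in $\De/L$ of order at least $2^{k^2}$, choose such an element with $V$ minimal. The four elements $u^2$ and $[u,h_i]$ have normal closures properly contained in $V$, and hence of order less than $2^{k^2}$. The product of these closures has index at most $2$ in $V$, so $|V|\leq c$. Thus $D$ centralises $V$. So $V$ is abelian, and is a cyclic $\De$-module. Replace $L$ by the preimage of $V$ and repeat.

When the process stops, every element of $D/L$ has normal closure of order less than $2^{k^2}$. Hence $|D:L|=O_k(1)$, and we put $N_1=L$.

Finally we refine each $V$, written additively. The factors $2^iV/2^{i+1}V$ are cyclic modules of non-increasing dimension. Keep those of dimension at least $k$ as wide factors. What remains is one subgroup $2^iV$ of rank less than $k$, which we keep, if nontrivial, as a narrow factor. There are at most $n/k^2$ modules $V$, so (c) holds.
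\end{proof}

\subsection{Involutions along the series}

Fix such a series for each $N\in\cN$. Write $u_j=\log|U_j|$, and let $w$ and $\eta$ be the sums of the $u_j$ over the wide and the narrow factors respectively. Then $w+\eta\leq n$, and there are at most $n/k$ wide factors.

For $t\in\cT$ put $P_j=\{u\in N_1\mid[u,t]\in N_j\}$. As $N_1$ centralises $U_j$, the map $u\mapsto[u,t]N_{j+1}$ is a homomorphism $P_j\to U_j$ with kernel $P_{j+1}$. Let $I_j=I_j(t)$ be its image. Then $I_j$ contains $U_j(t-1)$, and is inverted by $t$ because $[u,t]^t=[u,t]^{-1}$. For $j<i$ let $Z_{ji}=Z_{ji}(t)\leq U_j^t$ be the image of $P_i\cap N_j$ in $U_j$. Computing an index in two ways gives
\begin{equation}\label{eq:balance}
\prod_{j<i}|I_j|=|N_1:P_i|=\prod_{j<i}|U_j:Z_{ji}|.
\end{equation}

For wide $U_j,U_i$ with $j<i$, let $M_{ji}=\Hom(U_j,U_i)$ and
\[
\cC_{ji}(t)=\{f\in M_{ji}^t\mid I_jf\subseteq U_i(t-1),\ Z_{ji}f\subseteq I_i\}.
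\]
This subspace contains $M_{ji}(t-1)$. Let $\cZ_{ji}$ be the space of cocycles $\delta:\De\to M_{ji}$ such that $\delta(t)\in\cC_{ji}(t)$ for all $t\in\cT$. It contains the coboundaries. The symbol $\sum^*$ denotes a sum over all $j<i$ with $U_j$ and $U_i$ wide, so that $\sum^*u_ju_i=w^2/2+O_k(n)$. Define
\[
S(N)=\sum\nolimits^*(\dim\cZ_{ji}-u_ju_i).
\]

\begin{proposition}\label{prop:count}
For every nonempty $\cN'\subseteq\cN$ we have $\log|\cN'|\lesssim\max_{N\in\cN'}S(N)$.
\end{proposition}

\begin{proof}
There are $O_k(1)$ isomorphism classes of $\De$-modules of order at most $c$. Identify each $U_j$ with a fixed representative of its class. The series is then given by $N_1$ and by $\De$-epimorphisms $\varphi_j:N_j\to U_j$ with kernels $N_{j+1}$.

The \emph{profile} of $N$ consists of $N_1$, the labelled modules $U_j$, and all the subgroups $I_j(t)$ and $Z_{ji}(t)$. It determines $S(N)$. For fixed $j$ and $t$ the subgroup $Z_{ji}(t)$ decreases with $i$, so it changes at most $\log c$ times. Hence there are $2^{O_k(n\log n)}$ profiles, and we may assume that all members of $\cN'$ have the same one.

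Suppose that $\varphi_1,\dots,\varphi_{i-1}$ are given, and belong to some $N\in\cN'$. Every possible $\varphi_i$ lies in the group
\[
\cX=\{\varphi\in\Hom_\De(N_i,U_i)\mid[u,t]\varphi\in I_i(t)\text{ for all }t\in\cT,\ u\in P_i(t)\}.
\]
Let $\cX_j$ consist of the elements of $\cX$ which extend to $\De$-homomorphisms $N_j\to U_i$. Then $\cX_1\leq\dots\leq\cX_i=\cX$, and $|\cX_1|=O_k(1)$ by Lemma~\ref{lem:series}(a). We bound $|\cX_{j+1}:\cX_j|$ for $j<i$.

Let $\psi\in\Hom_\De(N_{j+1},U_i)$ restrict to an element of $\cX$, and form
\[
E=(N_j\times U_i)/\{(u,-u\psi)\mid u\in N_{j+1}\}.
\]
This is a central extension of $U_j$ with kernel $U_i$, of order at most $c^2$. The group $\De$ acts on $E$, and $N_j$ induces the inner automorphisms. Since $N$ maps into $U_i$, it acts trivially. So $N_j$ acts trivially by Lemma~\ref{lem:series}(b), and $E$ is abelian. Its class in $\Ext^1_{\mathbb Z\De}(U_j,U_i)$ depends additively on $\psi$, and vanishes only if $\psi$ extends to $N_j$. Therefore $|\cX_{j+1}:\cX_j|$ is at most the number of classes which arise.

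\smallskip
\emph{Suppose that $U_j$ or $U_i$ is narrow.} As $\De$ has three generators, the number of classes is at most
\[
|\Ext^1_{\mathbb Z}(U_j,U_i)|\cdot|H^1(\De,\Hom(U_j,U_i))|\leq|\Hom(U_j,U_i)|^4.
\]
Now $\log|\Hom(U_j,U_i)|$ is at most the rank of either group times the logarithm of the order of the other. By Lemma~\ref{lem:series}(c), all such pairs together contribute at most $4n^2/k$ to $\log|\cN'|$.

\smallskip
\emph{Suppose that both are wide.} Since $U_j$ is cyclic, $\dim\Hom_\De(U_j,U_i)\leq u_i$. Doubling in $E$ induces an element of $\Hom_\De(U_j,U_i)$ which depends additively on the class of $E$. At the cost of a factor $2^{u_i}$, we may therefore count only the classes with $E$ elementary abelian. Then $E=U_j\oplus U_i$ as a vector space, and
\[
(z,v)^h=(z^h,\,v^h+z^h\delta(h))
\]
for a cocycle $\delta:\De\to M_{ji}$.

We claim that $\delta\in\cZ_{ji}$. Let $t\in\cT$. From $t^2=1$ we get $\delta(t)\in M_{ji}^t$. If $z\in I_j$, then $z$ is the image of some $[u,t]\in N_j$. The image $(z,v)$ of this commutator in $E$ is inverted, and hence fixed, by $t$. So $z\delta(t)\in U_i(t-1)$. If $z\in Z_{ji}$, then some $u\in P_i\cap N_j$ has image $(z,v)$ in $E$, and
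\[
v(t-1)+z\delta(t)=[u,t]\psi\in I_i.
\]
So $z\delta(t)\in I_i$, and the claim is proved.

The coboundaries form a space of dimension at least $u_ju_i-u_i$. Hence
\[
\log|\cX_{j+1}:\cX_j|\leq\dim\cZ_{ji}-u_ju_i+2u_i.
\]
Since $\sum^*2u_i\leq2n^2/k$, summing over all $j<i$ completes the proof.
\end{proof}

For a single pair, $\cC_{ji}(t)$ may be all of $M_{ji}$. The next lemma shows that \eqref{eq:balance} prevents this on average.

\begin{lemma}\label{lem:inv}
For each $t\in\cT$ we have $\sum^*\dim\cC_{ji}(t)\lesssim w^2/4+w\eta/2$.
\end{lemma}

\begin{proof}
All indices in this proof refer to wide factors. Put
\[
\beta_j=\dim I_j/U_j(t-1),\qquad \kappa_j=\dim U_j^t/I_j,\qquad s_{ji}=\dim U_j^t/(I_j+Z_{ji}).
\]
The space $\hat U_j=U_j^t/U_j(t-1)$ has dimension $\tau_j=\beta_j+\kappa_j$, the number of trivial summands of $U_j$ as a $\la t\ra$-module. The natural map $M_{ji}^t\to\Hom(\hat U_j,\hat U_i)$ is onto, and its kernel $M_{ji}(t-1)$ has dimension $(u_ju_i-\tau_j\tau_i)/2$. Consequently
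\[
\dim\cC_{ji}(t)=\tfrac12(u_ju_i-\tau_j\tau_i)+\kappa_j\beta_i+s_{ji}\kappa_i .
\]

By \eqref{eq:balance} we have $\sum_{j<i}s_{ji}\leq\eta+\sum_{j<i}\beta_j$. Also $s_{ji}\leq\kappa_j$, so
\[
\sum_{j<i}s_{ji}\leq\sum_{j<i}\beta_j+\min\Bigl\{\eta,\sum_{j<i}\kappa_j\Bigr\}.
\]
Put $K=\sum\kappa_j$ and $J=\sum(\kappa_j-\beta_j)$. Then $K\leq w$ and $K\leq(w+J)/2$. Using the identity
\[
\kappa_j\beta_i+\beta_j\kappa_i-\tfrac12\tau_j\tau_i=-\tfrac12(\kappa_j-\beta_j)(\kappa_i-\beta_i),
\]
we obtain
\[
\sum\nolimits^*\dim\cC_{ji}(t)\lesssim\frac{w^2}4-\frac{J^2}4+\int_0^K\min\{\eta,\xi\}\,d\xi .
\]
If $K\leq\eta$, the integral is $K^2/2\leq w\eta/2$. Otherwise it is
\[
\eta K-\frac{\eta^2}2\leq\frac{w\eta}2+\frac{\eta J}2-\frac{\eta^2}2\leq\frac{w\eta}2+\frac{J^2}4.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}\label{sub:thm1}

In case (H) a cocycle $\delta$ is determined by $\delta(a)$ and $\delta(g)$. In case (A), a cocycle vanishing on $\la a,g\ra$ is determined by $\delta(x)\in\Hom_{\la a,g\ra}(U_j,U_i)$. This space has dimension at most $2u_i$, since a wide factor has at most two generators over $\la a,g\ra$. In both cases
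\[
\dim\cZ_{ji}\leq\dim\cC_{ji}(a)+u_ju_i+2u_i.
\]
By Lemma~\ref{lem:inv}, every $N\in\cN$ satisfies
\begin{equation}\label{eq:first}
S(N)\lesssim\frac{w^2}4+\frac{w\eta}2\leq\frac{n^2}4-\frac{\eta^2}4 .
\end{equation}
So $\log|\cN|\lesssim n^2/4$ by Proposition~\ref{prop:count}.

Let $\Ga$ be a graph in Theorem~\ref{thm1}(a). Its numbers of vertices and edges are powers of $2$, so a Sylow $2$-subgroup of $\Aut(\Ga)$ is vertex- and edge-transitive. By Lemma~\ref{lem:base}, we have $\Ga\cong T_N$ for one of $2^{O(n)}$ pairs $(\Ga_0,G_0)$ and some $N\in\cN$. As $k$ is arbitrary, family (a) has at most $2^{n^2/4+o(n^2)}$ members. It contains family (b), for which the matching lower bound was proved in Subsection~\ref{sub:lower}. \qed

\section{Subgroups of order four, and proofs of Theorems~\ref{thm2} and~\ref{thm3}}\label{sec:gap}

We keep the notation of Section~\ref{sec:upper}. A subgroup of order $4$ imposes further conditions on cocycles, unless one of its involutions acts almost trivially on the wide factors.

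\begin{lemma}\label{lem:norm}
Let $A\leq\De$ have order $4$, and let $\nu_{ji}$ be the rank of its norm on $M_{ji}$. Let $U$ be the direct sum of the wide factors, and let $\omega$ be the least value of $\dim U(b-1)$ over the involutions $b\in A$. Then $\sum^*\nu_{ji}\geq\omega^2/288-O_k(n)$.
\end{lemma}

\begin{proof}
We first show that the norm is nonzero on $X\otimes X'$ whenever $X$ and $X'$ are faithful $\FF_2A$-modules. Take an involution $b\in A$ and an element $d\in A\setminus\la b\ra$, and put $\alpha=b-1$ and $\xi=d-1$. The norm is $\alpha\xi$. If it is nonzero on $X$ or on $X'$, then that module has a free summand, and so does $X\otimes X'$.

Otherwise the norm acts on $X\otimes X'$ as $\alpha\otimes\xi+\xi\otimes\alpha$. On each of $X$ and $X'$, the maps $\alpha$, $\xi$ and $\alpha+\xi=bd-1$ are nonzero by faithfulness. So $\alpha$ and $\xi$ are linearly independent on each, and $\alpha\otimes\xi+\xi\otimes\alpha\neq0$.

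A faithful module has a faithful submodule generated by at most three vectors, and so of dimension at most $12$. Factoring it out lowers the rank of each $b-1$ by at most $12$. Hence $U$ has a series with at least $\omega/12$ faithful factors. Therefore $\End(U)\cong U^*\otimes U$ has a series with at least $\omega^2/144$ factors on which the norm is nonzero, and the norm has rank at least $\omega^2/144$ on $\End(U)$.

The norm has the same rank on $\Hom(U_j,U_i)$ as on its dual $\Hom(U_i,U_j)$. The summands $\End(U_j)$ have total dimension $O_k(n)$. The result follows.
\end{proof}

\subsection{The arc-transitive case}

Assume that case (A) of Notation~\ref{not1} holds, and define $\omega$ and $\nu_{ji}$ using $A=\la a,x\ra$. Note that $\De=\la A,y\ra$.

\begin{lemma}\label{lem:second}
$S(N)\lesssim n^2/4+n\eta-\omega^2/288$.
\end{lemma}

\begin{proof}
Suppose that $A=\la x\ra$ is cyclic. Then $\delta\in\cZ_{ji}$ is determined by $\delta(x)$ and $\delta(y)$, and the relation $x^4=1$ says that the norm kills $\delta(x)$. So $\dim\cZ_{ji}\leq u_ju_i-\nu_{ji}+\dim\cC_{ji}(y)$, and Lemmas~\ref{lem:inv} and~\ref{lem:norm} give the result.

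Otherwise $x$ is an involution, and the relation $ax=xa$ gives
\[
\delta(a)(x-1)=\delta(x)(a-1).
\]
As $\cC_{ji}(a)$ contains $M_{ji}(a-1)$, this imposes at least $\nu_{ji}$ independent linear conditions on $\cC_{ji}(a)\oplus\cC_{ji}(x)$. Applying Lemma~\ref{lem:inv} to $a$, $x$ and $y$, we get
\[
S(N)\lesssim3\Bigl(\frac{w^2}4+\frac{w\eta}2\Bigr)-\frac{w^2}2-\frac{\omega^2}{288}\leq\frac{n^2}4+n\eta-\frac{\omega^2}{288}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:third}
There is an absolute constant $c_0$ such that $S(N)\lesssim3n^2/16+c_0n(\eta+\omega)$.
\end{lemma}

\begin{proof}
Choose an involution $b\in A$ for which the numbers $\rho_j=\dim U_j(b-1)$, over the wide factors, add up to $\omega$. Choose $d\in A\setminus\la b\ra$, so that $d^2\in\la b\ra$ and $\De=\la b,d,y\ra$.

A wide factor $U_j$ is a cyclic module for a $2$-group, so the images of $b-1$, $d-1$ and $y-1$ span a hyperplane in it. As $y-1$ has rank at most $u_j/2$, the number $h_j$ of Jordan blocks of $d$ on $U_j$ satisfies
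\begin{equation}\label{eq:blocks}
h_j\leq u_j/2+\rho_j+1 .
\end{equation}

Fix wide $U_j,U_i$ with $j<i$. Write $M=M_{ji}$, $\cC=\cC_{ji}(b)$ and
\[
e=e_{ji}=(\rho_j+1)u_i+u_j(\rho_i+1).
\]
Let $\delta\in\cZ_{ji}$. If $\delta(b)=0$, then $\delta(d^2)=0$ and so $\delta(d)\in M^d$. This space has dimension at most $h_ju_i\leq u_ju_i/2+e$. In general $\delta(b)\in\cC$, and $\delta(b)(d-1)=\delta(d)(b-1)$ lies in $M(b-1)$, which has dimension at most $e$. Therefore
\begin{equation}\label{eq:Z}
\dim\cZ_{ji}\leq\dim\cC_{ji}(y)+\tfrac12u_ju_i+\dim(\cC\cap M^d)+2e .
\end{equation}

It remains to bound $\dim(\cC\cap M^d)$. The subspaces $I_j$, $I_i$ and $Z_{ji}$ attached to $b$ are $d$-invariant, because $d$ commutes with $b$. Let $\cC'$ consist of the $f\in\cC$ with $I_jf=0$ and $U_jf\subseteq U_i^b$. It has codimension at most $2u_j\rho_i$ in $\cC$, and there is an exact sequence of $\la d\ra$-modules
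\[
0\to\Hom\bigl(U_j/(I_j+Z_{ji}),\,U_i^b\bigr)\to\cC'\to\Hom\bigl((I_j+Z_{ji})/I_j,\,I_i\bigr)\to0 .
\]
The element $b$, and hence $d^2$, acts trivially on all the modules appearing here.

For a module $X$ on which $d^2$ is trivial, let $\sigma(X)=2\dim X^d-\dim X$, the number of trivial summands for $\la d\ra$. This function is subadditive on short exact sequences, and $\sigma(\Hom(X,X'))=\sigma(X)\sigma(X')$. A section of $U_j$ has at most $h_j$ Jordan blocks for $d$, and similarly for $U_i$. By \eqref{eq:blocks},
\[
\sigma(U_i^b)\leq2h_i-(u_i-\rho_i)\leq3\rho_i+2.
\]
Hence $\sigma(\cC')\leq u_j(3\rho_i+2)+h_jh_i\leq u_ju_i/4+O(e)$, and so
\[
\dim(\cC\cap M^d)\leq\tfrac12\dim\cC+\tfrac18u_ju_i+O(e).
\]

Substitute this into \eqref{eq:Z} and sum over all pairs. We have $\sum^*e_{ji}\leq n\omega+n^2/k$, so Lemma~\ref{lem:inv}, applied to $y$ and $b$, gives
\[
S(N)\lesssim\frac32\Bigl(\frac{w^2}4+\frac{w\eta}2\Bigr)-\frac38\cdot\frac{w^2}2+O(n\omega)
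=\frac{3w^2}{16}+\frac{3w\eta}4+O(n\omega).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

Choose $0<\gamma<1$ so small that $c_0(\gamma+\zeta)\leq1/32$, where $\zeta=\gamma^2/576$. Let $N\in\cN$ in case (A). There are three possibilities.
\begin{enumerate}
\item[(i)] If $\eta\geq\zeta n$, then $S(N)\lesssim(1/4-\zeta^2/4)n^2$ by \eqref{eq:first}.
\item[(ii)] If $\eta<\zeta n$ and $\omega\geq\gamma n$, then $S(N)\lesssim(1/4-\zeta)n^2$ by Lemma~\ref{lem:second}.
\item[(iii)] If $\eta<\zeta n$ and $\omega<\gamma n$, then $S(N)\lesssim7n^2/32$ by Lemma~\ref{lem:third}.
\end{enumerate}
So $\log|\cN|\lesssim(1/4-\zeta^2/4)n^2$ by Proposition~\ref{prop:count}.

If $\Ga$ is four-valent and arc-transitive of order $2^n$, then a Sylow $2$-subgroup of $\Aut(\Ga)$ is arc-transitive. By Lemma~\ref{lem:base}, we have $\Ga\cong T_N$ for one of $2^{O(n)}$ pairs $(\Ga_0,G_0)$ in case (A) and some $N\in\cN$. Taking $k$ large gives the bound with $\varepsilon=\zeta^2/5$. The last assertion follows from Theorem~\ref{thm1}. \qed

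\subsection{Proof of Theorem~\ref{thm3}}

Let $(\Ga,G)$ be as in the statement. By Lemma~\ref{lem:tree}(a), $G$ is a $2$-group. So $(\Ga,G)=(T_N,\De/N)$ with $N\in\cN$ in case (H), and $A=\la a,a'\ra\cong Z_2^2$, where $a'=a^g$. Define $\omega$ and $\nu_{ji}$ using this subgroup.

If a cocycle has $\delta(a)=0$, then $\delta(a')=\delta(g)(a'-1)$. The relation $aa'=a'a$ then forces $\delta(g)(a'-1)(a-1)=0$. Hence
\[
\dim\cZ_{ji}\leq\dim\cC_{ji}(a)+u_ju_i-\nu_{ji}.
\]
By Lemmas~\ref{lem:inv} and~\ref{lem:norm},
\begin{equation}\label{eq:last}
S(N)\lesssim\frac{(w+\eta)^2}4-\frac{\eta^2}4-\frac{\omega^2}{288}.
\end{equation}

We now bound $\omega$ from below. Let $K$ be the normal closure of $a$ in $G$. It contains all vertex stabilisers, by Lemma~\ref{lem:tree}(a), and $G/K$ is generated by $g$. So if $|G:K|\geq3$, then $\Ga_K$ is a $G$-oriented cycle of length $|G:K|$. Thus $|G:K|\leq\ell$.

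Let $b\in A$ be an involution, and let $L$ be its normal closure in $G$. Then $a$ is central modulo $L$, so $|K:L|\leq2$ and $|G:L|\leq2\ell$. The conjugates of $b$ fall into at most $2\ell$ conjugacy classes of $L$. Since $L$ is a $2$-group, representatives of these classes generate $L$. So for each wide factor we have $\dim[U_j,L]\leq2\ell\dim U_j(b-1)$. On the other hand $U_j/[U_j,L]$ is a cyclic $G/L$-module, so it has dimension at most $2\ell$. Therefore $\dim U_j(b-1)\geq u_j/(2\ell)-1$, and
\[
\omega\geq\frac{w}{2\ell}-\frac nk .
\]

By the Cauchy--Schwarz inequality,
\[
\frac{\eta^2}4+\frac{w^2}{1152\ell^2}\geq\frac{(w+\eta)^2}{4+1152\ell^2}\geq\frac{(w+\eta)^2}{(34\ell)^2}.
\]
So \eqref{eq:last} gives $S(N)\lesssim(1/4-(34\ell)^{-2})n^2$. Apply Proposition~\ref{prop:count} to the set of all $N$ arising in this way, sum over the $2^{O(n)}$ pairs $(\Ga_0,G_0)$, and let $k$ be arbitrarily large. This proves the bound. The last assertion follows from Theorem~\ref{thm1}(b). \qed

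\end{document}
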